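\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[One substitution]{One substitution refutes the non-Archimedean
Nirgendsnegativsemidefinitheitsstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Yan, Yang and Zhi answered a question of Klep and Schweighofer with the
polynomial $f=X_1X_2^2X_1-X_2X_1^2X_2+1$. It is nowhere negative semidefinite on
bounded self-adjoint operators, yet no sum of squares certificate proves this.
We give a shorter proof of their theorem, in which Gram matrices and the
comparison of leading terms are replaced by the identity
$f(1+t^2,\ii\,d/dt)=-1-2t^2$.
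\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\in\{\mathbb{R},\mathbb{C}\}$, and let $k\langle\underline{X}\rangle$ be
the algebra of polynomials over $k$ in noncommuting variables
$\underline{X}=(X_1,\ldots,X_m)$. Its involution $p\mapsto p^*$ reverses words and
conjugates coefficients, and $p$ is called symmetric when $p^*=p$. We write
$\SoS$ for the set of finite sums $\sum_l h_l^*h_l$ with
$h_l\in k\langle\underline{X}\rangle$.

A polynomial can be evaluated at any tuple of linear maps of an inner product
space into itself, the empty word being sent to the identity $\Id$. Such a map
$A$ is symmetric if $\langle Av,w\rangle=\langle v,Aw\rangle$ for all $v,w$. A
symmetric map is negative semidefinite, written $A\preceq0$, if
$\langle Av,v\rangle\leq0$ for all $v$.

For a set $S$ of symmetric polynomials, the quadratic module $M_S$ consists of
the finite sums $\sum_j g_j^*s_jg_j$ with $g_j\in k\langle\underline{X}\rangle$
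and $s_j\in S\cup\{1\}$. It is Archimedean if it contains
$N-X_1^2-\cdots-X_m^2$ for some $N\in\mathbb{N}$. Let $K_S$ be the class of
tuples of bounded self-adjoint operators, on nonzero $k$-Hilbert spaces, at
which all members of $S$ are positive semidefinite.

The Nirgendsnegativsemidefinitheitsstellensatz of Klep and Schweighofer
\cite[Theorem 1.4]{KS} treats the Archimedean case. It says that a symmetric $p$
is nowhere negative semidefinite on $K_S$ exactly when some finite sum
$\sum_j g_j^*pg_j$ lies in $1+M_S$. See also \cite[Theorem 5]{Cimpric} and
\cite{Schmudgen}.

\section{A short proof of the negative answer}

Klep and Schweighofer asked whether their theorem survives when $S$ is empty.

\begin{problem}[\cite{KS}]
Let $p\in k\langle\underline{X}\rangle$ be symmetric. Is $(a)$ equivalent to $(b)$?
\begin{enumerate}
\item[$(a)$] $p(\underline{A})\not\preceq0$ for every tuple $\underline{A}$ of
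bounded self-adjoint operators on a nonzero $k$-Hilbert space.
\item[$(b)$] $\sum_{j=1}^r g_j^*pg_j\in1+\SoS$ for some $r\in\mathbb{N}$ and
$g_1,\ldots,g_r\in k\langle\underline{X}\rangle$.
\end{enumerate}
\end{problem}

The commutative analogue holds by the Positivstellensatz
\cite{Krivine,Stengle}. In the free algebra, Liang, Yan, Yang and Zhi
\cite{LYYZ} found the counterexample below. To exclude $(b)$, they use the
description of $\SoS$ by positive semidefinite Gram matrices \cite{Helton,MP}.
A longest word in the $g_j$ then locates a negative diagonal entry in every Gram
matrix of $\sum_j g_j^*fg_j$. Yan, Yang and Zhi \cite[Section 2]{YYZ} recently
derived the same conclusion from a general lemma on leading homogeneous parts,
also proved with Gram matrices.

Our proof does not look inside the $g_j$ or the sum of squares. It exhibits one
pair of unbounded operators at which $f$ is negative. The principle is known:
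Klep, Magron, Vol\v{c}i\v{c} and Wang \cite{KMVW} exclude certificates for state
polynomials by using that the Weyl algebra has an unbounded $*$-representation
but no bounded one. An unbounded evaluation of a different polynomial also
appears in \cite[Section 3]{LYYZ}; we return to it in Section~\ref{further}. Our
contribution is the substitution \eqref{pair}, which makes the principle apply to
$f$. The verification of $(a)$ is the norm argument of \cite{LYYZ}, condensed.

\begin{example}[\cite{LYYZ}]
Let $m\geq2$ and put
\begin{equation}\label{f}
f=X_1X_2^2X_1-X_2X_1^2X_2+1.
\end{equation}
\end{example}

\begin{thm}[{\cite[Theorem 2.1]{LYYZ}}]\label{main}
For $k=\mathbb{R}$ and for $k=\mathbb{C}$, condition $(a)$ holds for the
polynomial \eqref{f} and condition $(b)$ fails. In particular, the Archimedean
hypothesis cannot be dropped from the
Nirgendsnegativsemidefinitheitsstellensatz.
\end{thm}

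\begin{proof}
\emph{Condition $(a)$ holds.} Let $A,B$ be bounded self-adjoint operators on a
nonzero Hilbert space, and put $T=AB$. Then $f(A,B)=TT^*-T^*T+\Id$. If this were
negative semidefinite, every unit vector $v$ would satisfy
\[
\|T^*v\|^2+1\leq\|Tv\|^2.
\]
Taking suprema gives $\|T^*\|^2+1\leq\|T\|^2$, contrary to $\|T^*\|=\|T\|$.

\smallskip
\emph{Condition $(b)$ fails.} Let $\D$ be the space of smooth, compactly
supported functions $\mathbb{R}\to\mathbb{C}$, with
$\langle\phi,\psi\rangle=\int\phi\overline{\psi}\,dt$. Define
$A,B\colon\D\to\D$ by
\begin{equation}\label{pair}
A\phi=a\phi,\qquad B\phi=\ii\phi',\qquad\text{where } a(t)=1+t^2.
\end{equation}
Both maps are symmetric: $A$ because $a$ is real, and $B$ by integration by
parts. The product rule gives
\[
f(A,B)\phi=-a(a\phi)''+(a^2\phi')'+\phi=(1-aa'')\phi=-(1+2t^2)\phi,
\]
so $f(A,B)\preceq0$.

Suppose that $\sum_j g_j^*fg_j=1+\sum_l h_l^*h_l$, with real or complex
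coefficients. Substitute $A,B$ for $X_1,X_2$, and $0$ for any other variables.
Since $A$ and $B$ are symmetric, any nonzero $\phi\in\D$ yields the contradiction
\[
0\geq\sum_j\big\langle f(A,B)g_j(A,B)\phi,\,g_j(A,B)\phi\big\rangle
=\|\phi\|^2+\sum_l\|h_l(A,B)\phi\|^2>0. \qedhere
\]
\end{proof}

\section{Further discussion}\label{further}

Theorem~\ref{main} does not depend on this section. Here we apply its proof to
two more polynomials. The first is the complex counterexample of
\cite[Theorem 3.1]{LYYZ}. The second has a hermitian square as its leading
homogeneous part, so the obstruction used in \cite{LYYZ} and
\cite[Section 2]{YYZ} is absent.

\begin{example}\label{more}
Put
\[
g=2\ii X_2X_1-2\ii X_1X_2+1,\qquad \tilde f=f+c^*c,
\]
where $c=X_1^2X_2-2X_1X_2X_1+X_2X_1^2$.
\end{example}

\begin{thm}
Condition $(a)$ holds and condition $(b)$ fails for $g$ over $\mathbb{C}$, and
for $\tilde f$ over either field.
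\end{thm}

\begin{proof}
For bounded self-adjoint $A,B$ we have $g(A,B)=TT^*-T^*T+\Id$ with
$T=A+\ii B$, and $f(A,B)-\tilde f(A,B)\preceq0$. In both cases $(a)$ follows from
the first half of the proof of Theorem~\ref{main}.

By the second half, $(b)$ fails for any polynomial that is negative semidefinite
at a pair of symmetric maps on $\D$. For $g$, take \eqref{pair} with $a(t)=t$
instead; then $g(A,B)\phi=(1-2a')\phi=-\phi$. For $\tilde f$, keep
$a(t)=1+t^2$. The commutator $[A,B]$ is multiplication by $-\ii a'$, so
$c(A,B)=[A,[A,B]]=0$ and $\tilde f(A,B)=f(A,B)\preceq0$.
\end{proof}

That $g$ has a negative semidefinite unbounded evaluation was shown in
\cite[Section 3]{LYYZ} with a weighted shift, after $(b)$ had been excluded there
by a separate Gram matrix argument.

The Gram matrix method has a by-product of its own: $\sum_j g_j^*fg_j$ lies
outside $\SoS$ unless all $g_j$ vanish \cite{LYYZ,YYZ}. This is not part of
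\cite[Theorem 2.1]{LYYZ}, and we do not reprove it.

Finally, \cite{LYYZ} asks whether $(a)$ and $(b)$ become equivalent once
unbounded operators are admitted in $(a)$. If these are taken to be symmetric
operators on a common invariant domain, then \eqref{pair} shows that $f$, like
$g$, is not a counterexample to that version. We do not address the general
question.

\end{document}
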